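\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{defi}[assumption]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[assumption]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{coro}[assumption]{Corollary}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{proposition}[assumption]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathbb W}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm N}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\res}{\mathrm{res}}
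\newcommand{\detz}{\mathrm{det}_0}
\newcommand{\rr}{\mathfrak r}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\PP}{\mathfrak P}
\newcommand{\XX}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfv}{\mathbf v}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\bk}{\backslash}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short construction of $\Lambda$-adic modular symbols and their
$p$-adic $L$-functions over totally real fields}
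\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is a totally real field, $d=[F:\Q]$, $\rr$ is the maximal
order of $F$ and $I$ is the set of its real embeddings. We fix an ideal
$\nn\subseteq\rr$, an odd prime $p$ which is unramified in $F$ and coprime
to $\nn$, and a level group $S$ between $U_1(\nn)$ and $U_0(\nn)$. As in
\cite{BL}, the level is subject to one condition.

\begin{assumption}\label{neat}
For each $g\in\GL_2(\widehat F)$, the image of $\GL_2^+(F)\cap gSg^{-1}$ in
$\mathrm{PGL}_2(F)$ has no torsion.
\end{assumption}

Let $\theta:\cR\to\cI$ be a nearly ordinary Hida family of tame level $S$.
Each arithmetic point $\kappa$ of $\cI$ gives a Hilbert cusp form
$f_\kappa$. Extending the work of Greenberg--Stevens \cite{GS} and Kitagawa
\cite{Ki}, Balasubramanyam and Longo \cite{BL} interpolate the critical
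values of the $f_\kappa$ by a $p$-adic $L$-function of several variables
\cite[Theorem 1.3]{BL}. Their construction rests on a Control Theorem for
$\Lambda$-adic modular symbols \cite[Theorem 3.4]{BL}. The purpose of this
paper is to give short proofs of both results.

Let $\W$ be the compactly supported cohomology in degree $d$ of the Hilbert
variety of level $S\cap U_0(p)$, with coefficients in the $\cI$-valued
measures on $\rr_p=\rr\otimes\Z_p$. For $\sgn\in\{\pm1\}^I$, let
$\W^{\theta,\sgn}$ be its eigenspace for $\theta$ and $\sgn$. The Control
Theorem (Theorem \ref{control}) says that $\W^{\theta,\sgn}$ is free of rank
one near each primitive arithmetic point $\kappa$, and that a specialization
map $\rho_\kappa$ identifies its fibre with the line spanned by the
classical modular symbol $\Psi^\sgn_{f_\kappa}$. Any
$\Phi\in\W^{\theta,\sgn}[1/p]$ thus has $p$-adic periods, defined by
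\begin{equation}\label{period}
\rho_\kappa(\Phi)=\Omega(\Phi,\theta,\kappa)\,\Psi^\sgn_{f_\kappa}.
\end{equation}
Let $\cG$ be the narrow ray class group of $F$ modulo $p^\infty$. An element
of $\cI[\![\cG]\!][1/p]$ is a bounded analytic function of a point $\kappa$
of $\cI$ and a $p$-adic character $\eta$ of $\cG$.

\begin{theorem}\label{main}
Fix a sign $\sgn$ and a primitive arithmetic point $\kappa_0$.
\begin{enumerate}
\item There is $\Phi\in\W^{\theta,\sgn}[1/p]$ such that
$\rho_{\kappa_0}(\Phi)=\Psi^\sgn_{f_{\kappa_0}}$ and
$\Omega(\Phi,\theta,\kappa)\neq0$ for every primitive arithmetic point
$\kappa$.
\item To each $\Phi\in\W^{\theta,\sgn}[1/p]$ is attached
$L_p(\Phi)\in\cI[\![\cG]\!][1/p]$ with the following property. Let $\kappa$
be any primitive arithmetic point, $m$ a critical integer for $f_\kappa$,
and $\chi$ a finite order character of $\cG$, of conductor $\cc$, such that
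$\eta=\chi\chi_\cyc^{m-1}$ has sign $\sgn$. Then
\begin{equation}\label{interp}
L_p(\Phi,\kappa,\eta)=\Omega(\Phi,\theta,\kappa)
\prod_{\pp\mid p}\left(1-\frac{\chi(\pp)\N(\pp)^{m-1}}{a(\pp,f_\kappa)}\right)
\frac{\Lambda(f_\kappa,\chi,m)}{a(\cc,f_\kappa)\,\Omega^\sgn(f_\kappa)}.
\end{equation}
At characters of any other sign, $L_p(\Phi)$ vanishes.
\end{enumerate}
\end{theorem}

Here $a(\mm,f)$ is the Fourier coefficient in \eqref{fourier},
$\Omega^\sgn(f)$ is the complex period in \eqref{Psi}, and
$\Lambda(f,\chi,m)$ is the completed $L$-value \eqref{Lambda}. As a
consequence, $L_p(\Phi)$ contains the $p$-adic $L$-functions
$L_p^\sgn(f_\kappa)$ of the individual forms, which go back to Manin
\cite{Ma} (see also \cite{Pa}).

\begin{coro}\label{coro-intro}
For every primitive arithmetic point $\kappa$ and every $\eta$,
\[L_p(\Phi,\kappa,\eta)=\Omega(\Phi,\theta,\kappa)\,L_p^\sgn(f_\kappa,\eta).\]
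\end{coro}

\begin{rem}
We check in \S\ref{comparison} that our symbols are those of \cite{BL}. The
statement above differs from the printed form of \cite[Theorem 1.3]{BL} in
the following ways.

(i) There $m$ also denotes the exponent of the conductor, so that $a_p^m$ is
our $a(\cc,f_\kappa)$. We have recomputed the elementary constant in
$\Lambda(f,\chi,m)$, which has to contain a power of $\N(\cc)$.

(ii) A ray class character need not be determined by its restriction to
$\rr_p^\times$, so our second variable is a character of $\cG$. Cutting
$\cG$ into cosets of the image of $\rr_p^\times$ gives one function of
characters of $\rr_p^\times$ for each narrow ideal class, as in
\cite[\S4.4]{BL}.

(iii) The sign condition has to be put on $\chi\chi_\cyc^{m-1}$ rather than
on $\chi$. The sum of the functions for the different signs interpolates all
pairs $(\chi,m)$.

(iv) No primitive point is excluded. The exceptional points of \cite{BL}
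arise because $\Phi$ is allowed a denominator $g\in\cI$. For such a $\Phi$,
our theorem applied to $g\Phi$ gives \eqref{interp} wherever
$\kappa(g)\neq0$.
\end{rem}

The main difficulty is to lift a classical symbol to the family. In
\cite{BL} this is done by computing the kernel of $\rho_\kappa$ and then
bounding a rank from below, using the tower of Hilbert varieties, two
dualities and a freeness theorem of Hida; see also \cite{BL2,Oc}. The
shortest later arguments that we know are found in
\cite{Han,BDJ,BH} and \cite[Proposition II.13]{BW}, in the wider setting of
finite slope. They work over the regular local rings of weight space. One
localizes at a maximal ideal of the Hecke algebra, and uses a Tor spectral
sequence or an induction along a regular sequence to prove vanishing outside
degree $d$ and freeness in degree $d$. One then deduces that the weight map
is \'etale, which identifies the family just built with the given one.
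Dimitrov \cite{Di} and Sheth \cite{She} prove finer integral control
theorems under hypotheses on the residual Galois representation; we do not
consider those here.

We replace this chain of arguments by Lemma \ref{lifting}, a statement of
linear algebra which is valid over any noetherian domain and so applies to
$\cI$ itself. For a suitable Hecke operator $T$, the characteristic
polynomial of $T-\theta(T)$ on ordinary \emph{cochains} has the form $Xq(X)$
with $\kappa_0(q(0))\neq0$. Applying $q(T-\theta(T))$ to any cochain that
lifts the classical symbol then gives the required eigenclass. The
$L$-function is one integral of this class, and \eqref{interp} comes from
one unfolding, for all $\chi$ at once. No distribution relation or auxiliary
``improved'' $L$-function is needed.

The other ideas are borrowed, although we prove what we use. Ordinary
cochain complexes and the contraction argument of \S\ref{ordinary} descend
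from \cite{H1,AS,Ur}, and appear in nearly the same form in
\cite{KT,LRZ,She}. The integral of \S\ref{padic} is the ordinary case of the
period map of Bergdall and Hansen \cite{BH}. The cycles of \S\ref{special}
are those of \cite{Ma,Di}, and reading the Euler factor off a local Tate
integral follows Spie\ss\ \cite{Sp}. From Hida theory, the proof takes only
the existence of the family and of the forms $f_\kappa$, which the statement
presupposes. Everything else that we quote concerns classical forms and
cohomology at a fixed level.

\section{Hida families of Hilbert modular forms}

\subsection{Cusp forms and Hecke operators}\label{forms}

Fix an isomorphism $\C\simeq\Qpbar$, so that each $\sigma\in I$ extends to
$F_p=F\otimes\Q_p$. Let $\cO$ be the integer ring of a finite extension of
$\Q_p$ containing every $\sigma(F)$. For $l\in\Z^I$ put
$x^l=\prod_\sigma\sigma(x)^{l_\sigma}$ and $|l|=\sum_\sigma l_\sigma$, and
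let $t=(1,\dots,1)$. A hat denotes the tensor product with $\widehat\Z$. For
each prime $\qq$ choose a uniformizer $\varpi_\qq\in F_\qq$, viewed as an
idele, taking $\varpi_\pp=p\in F_\pp$ when $\pp\mid p$.

The lower row of a matrix $\gamma$ is written $(c_\gamma,d_\gamma)$, and
$j(\gamma,x)=c_\gamma x+d_\gamma$. The group
$U_0(\mm)\subseteq\GL_2(\widehat\rr)$ is defined by
$c_\gamma\equiv0\bmod\mm$, and its subgroup $U_1(\mm)$ by
$d_\gamma\equiv1\bmod\mm$. For $r\geq1$ put $S_r=S\cap U_0(p^r)$. The group
$\ee=S_r\cap F^\times$ does not depend on $r$. All our actions on
coefficients are on the left. The main involution, which exchanges the
diagonal entries, converts them into the right actions of \cite{BL,H2}.

A \emph{weight} is a pair $n,v\in\Z^I$ with $n\geq0$ and $n+2v\in\Z t$. Let
$\epsilon$ be a character of $(\rr/p^r)^\times$ and let
$\XX=(\C\smallsetminus\R)^I$. We write $\cS_{n,v}(r,\epsilon)$ for the space
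of functions $f(z,g)$ on $\XX\times\GL_2(\widehat F)$ which are holomorphic
in $z$, cuspidal, and satisfy
\[f(\gamma z,\gamma gk)=\det(\gamma)^{v-t}j(\gamma,z)^{n+2t}
\epsilon(d_k)^{-1}f(z,g)\qquad(\gamma\in\GL_2(F),\ k\in S_r).\]
In \cite{BL} these forms are said to have weight $(n+2t,n+v+t)$.

A double coset $S_r\delta S_r=\coprod_i\delta_iS_r$ acts by
$f\mapsto\sum_if(z,g\delta_i)$. Let $T(\qq)$ and $T(\qq,\qq)$ be the
operators given by $\diag(\varpi_\qq,1)$ and $\diag(\varpi_\qq,\varpi_\qq)$.
By \emph{Hecke operators} we mean the commuting operators
\[T(\qq)\ \ (\qq\nmid p),\qquad T(\qq,\qq)\ \ (\qq\nmid\nn p),\qquad
T_0(\pp)=\varpi_\pp^{-v}T(\pp)\ \ (\pp\mid p).\]
Their coset representatives can be chosen independently of $r$. Put
$U=\prod_{\pp\mid p}T_0(\pp)$. The representatives for $U^R$ are
\begin{equation}\label{delta}
\delta_b=\smat{p^R}b01\in\GL_2(F_p),\qquad b\in\rr_p\bmod p^R.
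\end{equation}

Let $\dd$ be the different of $F$, and $\psi$ the continuous character of
$\widehat F$ with $\psi(\xi)=\exp(-2\pi i\,\Tr\,\xi)$ for $\xi\in F$. When
$z$ has totally positive imaginary part, there is an expansion
\begin{equation}\label{fourier}
f\left(z,\smat yx01\right)=|y|\sum_{\xi\in F,\ \xi\gg0}\xi^{-v}\,
a(\xi y\dd,f)\exp(2\pi i\,\Tr\,\xi z)\,\psi(\xi x),
\end{equation}
where $a(\mm,f)=0$ unless the ideal $\mm$ is integral. An eigenform is
\emph{normalized} if $a(\rr,f)=1$. In that case $T(\qq)f=a(\qq,f)f$, and
$a(\mm\pp,f)=a(\mm,f)a(\pp,f)$ for $\pp\mid p$ and integral $\mm$.

\subsection{Nearly ordinary families}\label{families}

Let $G$ be the quotient of the diagonal torus of $\GL_2(\rr_p)$ by the
closure $\overline\ee$ of $\ee$. Put $\tL=\cO[\![G]\!]$, and let
$\Lambda\subseteq\tL$ be the Iwasawa algebra of a complement of the torsion
subgroup. Hida's universal nearly ordinary Hecke algebra $\cR$ is a
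$\tL$-algebra, finite over $\Lambda$ \cite[Theorem 2.4]{H2}. A \emph{Hida
family} is a $\Lambda$-algebra map $\theta$ from $\cR$ to an algebraic
closure of $\mathrm{Frac}(\Lambda)$. The normalization $\cI$ of its image is
finite over $\Lambda$, so it is a compact noetherian local domain with
finite residue field. Each Hecke operator $T$ has a value $\theta(T)\in\cI$,
and $\theta(U)$ is a unit. We write the character of $G$ given by $\theta$
as
\[\diag(z/y,y)\longmapsto\bfn(y)\bfv(z),\qquad
\bfn,\bfv:\rr_p^\times\to\cI^\times.\]

\begin{defi}
A continuous $\cO$-algebra map $\kappa:\cI\to\Qpbar$ is an \emph{arithmetic
point} if $\kappa(\bfn(y))=\epsilon(y)y^n$ and $\kappa(\bfv(z))=z^v$ for
some weight $(n,v)$ and some character $\epsilon$ of $(\rr/p^r)^\times$,
$r\geq1$. We then put $\cO_\kappa=\kappa(\cI)$ and
$K_\kappa=\cO_\kappa[1/p]$, a finite extension of $\Q_p$.
\end{defi}

The letters $n,v,\epsilon,r$ will always refer to the point under
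discussion. By \cite[Theorem 2.4 and Corollary 2.5]{H2}, for each arithmetic
point there is a normalized eigenform $f_\kappa\in\cS_{n,v}(r,\epsilon)$
with eigenvalues $\kappa\theta(T)$. We call $\kappa$ \emph{primitive} if the
conductor of the newform attached to $f_\kappa$ has prime-to-$p$ part $\nn$.
Every point which is primitive in the sense of \cite{BL} has this property.

The arithmetic points are Zariski dense in $\mathrm{Spec}\,\cI$. Indeed, the
corresponding characters of $G$ are
$\diag(xy,y)\mapsto x^v\epsilon(y)y^{n+2v}$. Every $v\geq0$ occurs, and
$\epsilon$ may be multiplied by any finite order character of
$\rr_p^\times/\overline\ee$. Since polynomials in $x$ and locally constant
functions of $y$ are dense, a measure on $G$ which kills all these
characters is zero. So they are dense in each irreducible component of
$\mathrm{Spec}\,\tL$, and $\mathrm{Spec}\,\cI$ is an irreducible finite
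cover of one such component.

\section{$\Lambda$-adic modular symbols}

\subsection{Cochains and classical symbols}\label{classical}

Let $\Sigma_r$ be the monoid of $\gamma\in\mathrm M_2(\rr_p)\cap\GL_2(F_p)$
with $c_\gamma\in p^r\rr_p$ and $d_\gamma\in\rr_p^\times$. It acts on
$\rr_p$ by fractional linear transformations. Let
$\detz\gamma\in\rr_p^\times$ be obtained from $\det\gamma$ by removing the
powers of the $\varpi_\pp$.

Let $M$ be a $\Sigma_r$-module on which $\ee$ acts trivially. We denote the
action by $*$ and let adelic matrices act through their $p$-components. By
Assumption \ref{neat}, $M$ defines a local system on the manifold
\[Y_r=\GL_2(F)\bk(\XX\times\GL_2(\widehat F))/S_r.\]
Let $\overline\XX$ be the Borel--Serre bordification \cite{BS}, give
$\GL_2(\widehat F)$ the discrete topology, and let $E_\bullet$ be the
singular chain complex of
$\GL_2(F)\bk(\overline\XX\times\GL_2(\widehat F))$ relative to its boundary.
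It is free over $\Z[S_r/\ee]$. The groups $H^*_\cpt(Y_r,M)$ are computed by
the complex $\Hom_{S_r}(E_\bullet,M)$ of cochains satisfying
$c(sk)=k^{-1}*c(s)$. The Hecke operators act on this complex by
\begin{equation}\label{hecke}
(Tc)(s)=\sum\nolimits_i\delta_i*c(s\delta_i),
\end{equation}
where the double coset of $\diag(\varpi_\pp,1)$ defines $T_0(\pp)$. The
involutions $\tau_\sigma:z_\sigma\mapsto\overline z_\sigma$ of $\XX$ also
act, and all these operators commute.

A finite triangulation of the compactification of $Y_r$ gives a bounded
complex of finite free $\Z[S_r/\ee]$-modules which is homotopy equivalent to
$E_\bullet$. Fix such an equivalence and transport the operators through it.
We obtain a bounded complex $C_r(M)$ computing $H_\cpt^*(Y_r,M)$, whose
terms are finite powers of $M$. The differential and the operators are given
by matrices over $\Z[\Sigma_r]$ which do not depend on $M$. By
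\eqref{hecke}, the matrix of $U$ involves only elements whose determinant is
divisible by $p$. On $C_r(M)$ the operators commute up to homotopy.

Let $\kappa$ be an arithmetic point. Let $V_\kappa$ be the dual of the space
of polynomials $Q\in K_\kappa[x_\sigma:\sigma\in I]$ of degree at most
$n_\sigma$ in each $x_\sigma$. It carries an action of $\GL_2(F_p)$ and a
twisted action $*$ of $\Sigma_r$:
\[(\gamma\ell)(Q)=\det(\gamma)^v\,\ell\big(j(\gamma,x)^nQ(\gamma x)\big),
\qquad\gamma*\ell=\epsilon(d_\gamma)
\left(\frac{\detz\gamma}{\det\gamma}\right)^v\gamma\ell.\]
Let $\mathrm{ev}_z\in V_\kappa\otimes_{K_\kappa}\C$ be evaluation at $z$.
For $f\in\cS_{n,v}(r,\epsilon)$, the closed form
\[\omega(f)=f(z,g)\,(g_p^{-1}\mathrm{ev}_z)\,\textstyle\bigwedge_\sigma dz_\sigma\]
is $\GL_2(F)$-invariant and $S_r$-equivariant for $*$. It is rapidly
decreasing, so it differs from a compactly supported form by the
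differential of a rapidly decreasing one \cite[\S5]{Bo}. This defines its
class in $H^d_\cpt(Y_r,V_\kappa)\otimes\C$. By Stokes' theorem, the
integrals of this class in \S\ref{section-L} can be computed with
$\omega(f)$ itself. We use the Eichler--Shimura theorem in Harder's form
\cite{Har}; see also \cite[\S6]{H1}.

\begin{theorem}\label{ES}
The map $\omega$ extends to an injection
\[\cS_{n,v}(r,\epsilon)\otimes\C[\{\pm1\}^I]\longrightarrow
H^d_\cpt(Y_r,V_\kappa)\otimes\C\]
which commutes with the Hecke operators and with the group $\{\pm1\}^I$
generated by the $\tau_\sigma$. In the quotient of the total cohomology
$H^*_\cpt(Y_r,V_\kappa)\otimes\C$ by the image, every system of eigenvalues
of the Hecke operators prime to $\nn p$ comes from a pair of Hecke
characters.
\end{theorem}

From now on a sign $\sgn$ is fixed. We count the $\tau_\sigma$ among the
operators and set $\theta(\tau_\sigma)=\sgn_\sigma$. Let
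$\W_\kappa^{f_\kappa,\sgn}\subseteq H^d_\cpt(Y_r,V_\kappa)$ be the common
kernel of all the $T-\kappa\theta(T)$. It is non-zero for every arithmetic
$\kappa$, since after extending scalars it contains
\[\omega(f_\kappa)^\sgn=\prod\nolimits_\sigma
\tfrac12(1+\sgn_\sigma\tau_\sigma)\,\omega(f_\kappa).\]

\begin{coro}\label{mult-one}
If $\kappa$ is primitive, the common generalized kernel of the
$T-\kappa\theta(T)$ on $H^*_\cpt(Y_r,V_\kappa)$ is a line.
\end{coro}

\begin{proof}
By strong multiplicity one \cite[Theorem 4.4]{JS}, only the cuspidal
representation $\pi$ generated by $f_\kappa$ contributes. By Theorem
\ref{ES}, it remains to see that the generalized eigenspace of $f_\kappa$ in
$\pi\cap\cS_{n,v}(r,\epsilon)$ is a line. This is newform theory \cite{Ca}.
The components of $\pi$ away from $p$ contribute a line, since $\kappa$ is
primitive. For $\pp\mid p$, the non-zero eigenvalues of $T(\pp)$ on
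$\pi_\pp^{U_1(\pp^r)}$, counted with multiplicity, are the reciprocal roots
of the Euler factor at $\pp$. There are at most two. If there are two, the
corresponding eigenvalues of $T_0(\pp)$ have product $\varpi_\pp^{n+t}$
times a root of unity, so only one of them is a unit.
\end{proof}

For primitive $\kappa$, choose $\Omega^\sgn(f_\kappa)\in\C^\times$ such that
\begin{equation}\label{Psi}
\Psi^\sgn_{f_\kappa}=\omega(f_\kappa)^\sgn/\Omega^\sgn(f_\kappa)
\end{equation}
is a $K_\kappa$-basis of $\W_\kappa^{f_\kappa,\sgn}$. The usual periods,
which make this class rational over the number field generated by the Hecke
eigenvalues, the values of $\epsilon$ and the $\sigma(F)$, are such a
choice.

\subsection{Measure valued symbols}

Let $\D=\cI[\![\rr_p]\!]$ be the module of $\cI$-valued measures on $\rr_p$.
As a topological module it is a product of copies of $\cI$. For a quotient
$B$ of $\cI$, the module $\D_B=\D\otimes_\cI B$ consists of the $B$-valued
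measures. Let $\Sigma_1$ act by
\begin{equation}\label{action}
\int\varphi\,d(\gamma*\mu)=\bfv(\detz\gamma)\int\bfn(j(\gamma,x))\,
\varphi(\gamma x)\,d\mu(x).
\end{equation}
The group $\ee$ acts trivially. If $B$ is finite, then $\bfn$ is trivial in
$B$ on $1+p^h\rr_p$ for large $h$, and the action descends to $B[\rr/p^h]$.
Thus every $\D_B$ is an inverse limit of finite $\Sigma_1$-modules.

\begin{defi}
The module of \emph{$\Lambda$-adic modular symbols} over $\cI$ is
$\W=H^d_\cpt(Y_1,\D)$. We write $\W^{\theta,\sgn}$ for the common kernel of
all the $T-\theta(T)$.
\end{defi}

For an arithmetic point $\kappa$, define $\rho_\kappa:\D\to V_\kappa$ by
$\rho_\kappa(\mu)(Q)=\int Q\,d(\kappa\circ\mu)$. For $\gamma\in\Sigma_r$ we
have
\begin{equation}\label{factor}
\kappa(\bfn(j(\gamma,x)))=\epsilon(d_\gamma)\,j(\gamma,x)^n,
\end{equation}
so $\rho_\kappa$ is $\Sigma_r$-equivariant. Together with pullback to $Y_r$,
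it induces a map $\rho_\kappa:\W\to H^d_\cpt(Y_r,V_\kappa)$ commuting with
all the operators.

\subsection{Statement of the Control Theorem}

\begin{theorem}\label{control}
The $\cI$-module $\W^{\theta,\sgn}$ is finitely generated. If $\kappa$ is a
primitive arithmetic point, its localization at $\ker\kappa$ is free of rank
one, and
\[\rho_\kappa:\W^{\theta,\sgn}\otimes_\cI K_\kappa\longrightarrow
\W_\kappa^{f_\kappa,\sgn}\]
is an isomorphism.
\end{theorem}

We reduce to a complex of finite free modules in \S\ref{ordinary}, treat
such complexes in \S\ref{section-lifting}, and conclude in
\S\ref{proof-control}.

\subsection{The ordinary complex}\label{ordinary}

If $M$ is an inverse limit of finite $\Sigma_r$-modules, then
$e=\lim_hU^{h!}$ is an idempotent endomorphism of the complex $C_r(M)$, and
$U$ is invertible on its image. Indeed, this holds for each finite quotient.
The cohomology groups are compact and the operators are continuous, so on
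cohomology they commute with $e$. Put
\[\cC=eC_1(\D).\]
We let an operator $T$ act on $\cC$ by $eTe$. For each quotient $B$ of
$\cI$, this induces the usual action on
$H^*(\cC\otimes B)=eH^*_\cpt(Y_1,\D_B)$.

The Dirac measures span $V_\kappa$, so $V^\circ_\kappa=\rho_\kappa(\D)$ is a
$\Sigma_r$-stable lattice. Hence $e$ is also defined on
$C_r(V_\kappa)=C_r(V_\kappa^\circ)[1/p]$.

\begin{proposition}\label{perfect}
The terms of $\cC$ are finite free $\cI$-modules. For every arithmetic point
$\kappa$, the map $\rho_\kappa$ induces an isomorphism
\[H^*(\cC\otimes_\cI K_\kappa)\simeq eH^*_\cpt(Y_r,V_\kappa)\]
commuting with all the operators.
\end{proposition}

\begin{proof}
Call $\mu\in\D_B$ \emph{null} (for $\Sigma_r$) if
$\int\bfn(j(\gamma,x))\,d\mu=0$ for all $\gamma\in\Sigma_r$. If $p^h$
divides $\det\gamma$, then
$\gamma x-\gamma0=x\det(\gamma)/(d_\gamma j(\gamma,x))$ lies in $p^h\rr_p$.
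So, for null $\mu$, formula \eqref{action} shows that $\gamma*\mu$ kills
every function on $\rr/p^h$. The matrix of $U^h$ involves only such
$\gamma$. Therefore
\begin{equation}\label{null}
e\text{ kills every element of }C_r(\D_B)\text{ whose entries are null.}
\end{equation}

First let $B$ be the residue field of $\cI$ and $r=1$. In $B$, the character
$\bfn$ is trivial on the pro-$p$ group $1+p\rr_p$. So the measures of total
mass zero are null. They have finite index, and \eqref{null} shows that
$\cC\otimes B$ is finite. By Nakayama's lemma for compact modules, $\cC$ is
finitely generated. Its terms are summands of products of copies of the
noetherian ring $\cI$, so they are flat, hence free.

Next let $B=\cO_\kappa$. By \eqref{factor}, the kernel of the surjection
$\D_B\to V_\kappa^\circ$ consists of null measures. So \eqref{null} gives
$eC_r(\D_B)\simeq eC_r(V_\kappa^\circ)$.

It remains to change the level. With $R=r-1$ in \eqref{delta}, we have
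$S_1\delta_0S_r=\coprod_b\delta_bS_r$. Hence $U^{r-1}$ maps
$\Hom_{S_r}(E_\bullet,\D_B)$ into its subcomplex
$\Hom_{S_1}(E_\bullet,\D_B)$. It therefore kills the kernel and the cokernel
of $H^*_\cpt(Y_1,\D_B)\to H^*_\cpt(Y_r,\D_B)$, and this map becomes an
isomorphism after applying $e$. Now invert $p$.
\end{proof}

\subsection{Lifting a simple eigenclass}\label{section-lifting}

For a complex $C$ of $A$-modules and an $A$-algebra $B$, write
$C_B=C\otimes_AB$. The residue field of a prime $\PP$ is $k(\PP)$, and
$[\cT]$ denotes the common kernel of a set $\cT$ of operators.

\begin{lemma}\label{lifting}
Let $A$ be a noetherian domain, $C$ a bounded complex of finite free
$A$-modules, and $\cT$ a set of endomorphisms of $C$ which commute on
$H^*(C)$. Let $\mathcal A$ be a Zariski dense set of primes of $A$, let
$\PP_0\in\mathcal A$ and put $k=k(\PP_0)$. Suppose that
\begin{enumerate}
\item[(a)] $H^d(C_{k(\PP)})[\cT]\neq0$ for every $\PP\in\mathcal A$;
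\item[(b)] for some $T\in\cT$, zero is a simple root of the characteristic
polynomial of $T$ on $\bigoplus_iH^i(C_k)$.
\end{enumerate}
Then $H^d(C)[\cT]$ is free of rank one at $\PP_0$, and the natural map
$H^d(C)[\cT]\otimes_Ak\to H^d(C_k)[\cT]$ is an isomorphism.
\end{lemma}

\begin{proof}
The image of $\cT$ spans a finitely generated submodule of
$\mathrm{End}_AH^d(C)$, so forming $H^d(C)[\cT]$ commutes with localization.
We may therefore invert finitely many elements outside $\PP_0$. The primes
of $\mathcal A$ which survive are still dense.

Write $C_k$ as the direct sum of its cohomology $H$ and an acyclic complex.
Over a field, chain maps which agree on cohomology are homotopic, so $T$ is
homotopic on $C_k$ to $T|_H\oplus\mathrm{id}$. After inverting an element,
lift the homotopy to $C$ and use it to alter $T$. This changes no map on
cohomology, and now zero is a simple root of the characteristic polynomial
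of $T$ on $\bigoplus_iC^i_k$.

By (a), $T$ is not invertible on $C_{k(\PP)}$ for any $\PP\in\mathcal A$. By
density, its determinant on $\bigoplus_iC^i$ is zero. So its characteristic
polynomial is $Xq(X)$ with $q(0)\notin\PP_0$. Invert $q(0)$ and put
\[\Pi=q(T)/q(0).\]
Then $T\Pi=0$ by Cayley--Hamilton, and $1-\Pi$ is divisible by $T$ in
$A[T]$. Hence $\Pi$ is an idempotent chain map, and $T$ is invertible on the
complex $(1-\Pi)C$. The projective module $\bigoplus_i\Pi C^i$ has rank one,
as we see at $\PP_0$. So the complex $\Pi C$ sits in a single degree, and
for every $A$-algebra $B$
\[\ker\big(T\mid H^*(C_B)\big)=\Pi C\otimes_AB.\]
By (a), that degree is $d$.

Any $T'\in\cT$ preserves $\Pi C=\ker(T\mid H^*(C))$, so it acts there by a
scalar $\lambda\in A$. By (a) and the last display, $\lambda$ lies in every
$\PP\in\mathcal A$, and so $\lambda=0$. Thus
$H^d(C_B)[\cT]=\Pi C\otimes_AB$ for all $B$. Take $B=A$ and $B=k$.
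\end{proof}

\subsection{Proof of the Control Theorem}\label{proof-control}

Since $\theta(U)$ is a unit, $\theta(U)^{h!}$ tends to $1$. So $e$ is the
identity on the kernel of $U-\theta(U)$, and likewise after specialization.
Let $\cT$ be the $\Z$-span of the operators $T-\theta(T)$ on $\cC$. By
Proposition \ref{perfect},
\[\W^{\theta,\sgn}=H^d(\cC)[\cT],\qquad
\W_\kappa^{f_\kappa,\sgn}\simeq H^d(\cC\otimes_\cI K_\kappa)[\cT].\]
The first module is finitely generated. The second is non-zero for every
arithmetic $\kappa$, and these points are dense. This is hypothesis (a) of
Lemma \ref{lifting}.

Let $\kappa$ be primitive. Only finitely many systems of eigenvalues of
$\cT$ occur in $H^*(\cC\otimes K_\kappa)\otimes\Qpbar$. Each is an additive
map $\cT\to\Qpbar$, so some $T\in\cT$ lies outside the kernels of all the
non-zero ones. By Corollary \ref{mult-one}, the zero system has multiplicity
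one. Thus $T$ satisfies (b), and Lemma \ref{lifting} gives Theorem
\ref{control}. \qed

\begin{proof}[Proof of Theorem \ref{main}, part 1]
By Theorem \ref{control}, there are $\Phi_0\in\W^{\theta,\sgn}$ and $h\geq0$
with $\rho_{\kappa_0}(\Phi_0)=p^h\Psi^\sgn_{f_{\kappa_0}}$. This relation
holds on the whole coset $\Phi_0+M$, where $M$ is the compact group
$(\ker\kappa_0)\W^{\theta,\sgn}$. Let $\kappa$ be primitive. If
$\ker\kappa=\ker\kappa_0$, then $\rho_\kappa$ has no zero on this coset, by
Theorem \ref{control}. Otherwise $\kappa(\ker\kappa_0)\neq0$, so
$\rho_\kappa(M)$ is infinite, and the zeros of $\rho_\kappa$ on the coset
have Haar measure zero. There are only countably many arithmetic points.
Hence almost every element of the coset, divided by $p^h$, has the required
properties.
\end{proof}

\subsection{Comparison with symbols of level $S$}\label{comparison}

This subsection translates Theorem \ref{control} into the language of
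\cite{BL} and is not used in the proofs. Let $\D_X$ be the module of
$\cO$-valued measures on $X=\GL_2(\rr_p)/N\overline\ee$, where $N$ is the
lower unipotent subgroup. Let $\W_X$ be its compactly supported cohomology
in degree $d$ and level $S$. The group $G$ acts on $X$ from the right. The
Control Theorem of \cite{BL} concerns the eigenspace in
$\W_X\otimes_{\tL}\cR_\kappa$, reduced modulo $P$. Here $\kappa$ is
primitive, $\cR_\kappa$ is the local ring of $\cR$ at $\kappa\theta$, and
$P$ is the kernel of $\kappa\theta$ on $\tL$.

\emph{The ring.} By \cite[Theorem 2.4]{H2}, $\cR_P$ is finite free over the
regular ring $\tL_P$, and $\cR_P/P\cR_P$ is the nearly ordinary Hecke
algebra of $\cS_{n,v}(r,\epsilon)$. Its local factor at $f_\kappa$ is a
field, by Corollary \ref{mult-one}. So $P$ generates the maximal ideal of
$\cR_\kappa$. This ring is therefore regular, and equals the localization
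$\cI_\kappa$ of $\cI$ at $\ker\kappa$.

\emph{The coefficients.} Let $X'\subseteq X$ be the locus where $d_\gamma$
is a unit. The map $(x,g)\mapsto\smat1x01g$ identifies $\rr_p\times G$ with
$X'$, and $\D_{X'}\otimes_{\tL}\cI$ with the $\Sigma_1$-module $\D$. Since
$\cR_\kappa$ is flat over $\tL$,
\[H^d_\cpt(Y_1,\D_{X'})\otimes_{\tL}\cR_\kappa=\W\otimes_\cI\cI_\kappa.\]
The eigenspace on the right is $\W^{\theta,\sgn}\otimes_\cI\cI_\kappa$,
because $e\W$ is finitely generated and $U-\theta(U)$ is injective on
$(1-e)\W$.

\emph{The level.} Restricting measures to $X'$ gives a map
$\res:\W_X\to H^d_\cpt(Y_1,\D_{X'})$. The specialization map of \cite{BL} is
$\rho_\kappa\circ\res$, once $\ell\in V_\kappa$ is identified with the
homogeneous polynomial $\ell((xX_1+X_2)^n)$. In \cite{BL}, the matrix
$\delta=\diag(p,1)$ acts on $\D_X$ by restricting to $X'$ and then acting as
above. The operator $T(p)$ is given by \eqref{hecke} with the
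representatives $k\delta$, where $k$ runs over $S/\delta S_1\delta^{-1}$.
The same formula defines a map $\beta:H^d_\cpt(Y_1,\D_{X'})\to\W_X$, and
$\beta\circ\res=T(p)$. Now $k\delta*X'$ lies in $X'$ for the cosets
$k=\smat1b01$, and is disjoint from $X'$ for all the others. So
$\res\circ\beta=U$. The same observation at each $\pp$ shows that $\res$
commutes with the Hecke operators. As $\theta(U)$ is a unit, $\res$ is an
isomorphism on the eigenspaces, with inverse $\theta(U)^{-1}\beta$.

Thus Theorem \ref{control} gives \cite[Theorem 3.4]{BL}.

\section{$p$-adic $L$-functions}\label{section-L}

\subsection{Complex $L$-values}

Write $[y]\in\cG$ for the class of an idele $y=(y_\infty,y_f)$. We view
characters of $\cG$ as idele class characters. The \emph{sign} of such a
character is the family of its values at the ideles $(-1)_\sigma$,
$\sigma\in I$. The cyclotomic character is given by
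$\chi_\cyc(y)=y_p^t\,|y_f|$ for $y_\infty\gg0$.

Let $\chi$ have finite order and conductor $\cc$. On ideals we put
$\chi(\qq)=\chi(\varpi_\qq)^{-1}$ if $\qq\nmid\cc$ and $\chi(\qq)=0$
otherwise. With the same convention, $\chi_\cyc(\qq)=\N(\qq)$ for
$\qq\nmid p$. The Gauss sum of $\chi$ is
\[\mathfrak g(\chi)=\chi(\dd)\prod_{\pp\mid\cc}\mathfrak g_\pp,\qquad
\mathfrak g_\pp=\sum_{u\in(\rr_\pp/\pp^c)^\times}
\chi(u\varpi_\pp^{-c})\,\psi(u\varpi_\pp^{-c}),\]
where $c=\mathrm{val}_\pp(\cc)$ and the arguments lie in $F_\pp$.

Let $\kappa$ be an arithmetic point, and abbreviate $f=f_\kappa$ and
$a(\mm)=a(\mm,f)$. The series
$L(f,\overline\chi,s)=\sum_\mm\overline\chi(\mm)a(\mm)\N(\mm)^{-s}$ converges
for large $\mathrm{Re}(s)$ and extends to an entire function \cite{Sh}. An
integer $m$ is \emph{critical} if
\[l:=(m-1)t-v\quad\text{satisfies}\quad0\leq l\leq n.\]
In the usual normalization $\min_\sigma v_\sigma=0$, these are the integers
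in the critical strip of \cite[\S4.3]{BL}. For critical $m$ we put
\begin{equation}\label{Lambda}
\Lambda(f,\chi,m)=\mathfrak g(\chi)\,\N(\cc)^{m-1}\N(\dd)^m\,
\Gamma_v(m)\,L(f,\overline\chi,m),
\end{equation}
where $\Gamma_v(m)=\prod_\sigma\Gamma(m-v_\sigma)/(-2\pi i)^{m-v_\sigma}$.

\subsection{Special values of classical symbols}\label{special}

For $R\geq0$, let $Z_R$ be the quotient of the idele class group of $F$ by
the group of $u\in\widehat\rr^\times$ with $u\equiv1\bmod p^R$. It is a
$d$-dimensional manifold, which we orient by
$\bigwedge_\sigma dy_\sigma/y_\sigma$, and it is a finite covering of $Z_0$.
The formula
\[\Delta(y)=\big(iy_\infty,\diag(y_f,1)\big)\]
defines a proper map $\Delta:Z_0\to Y_r$; the two ends of each component go
to cusps. For $\delta_b$ as in \eqref{delta} and $u$ as above,
$\delta_b^{-1}\diag(u,1)\delta_b$ lies in $S_r$. So
$\Delta_b(y)=\Delta(y)\delta_b$ defines a proper map $Z_R\to Y_r$, and the
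action of $\delta_b$ is a morphism $\Delta_b^*M\to\Delta^*M$ of local
systems on $Z_R$. By \eqref{hecke}, every $\omega\in H^d_\cpt(Y_r,M)$
satisfies
\begin{equation}\label{UR}
\Delta^*(U^R\omega)=\sum_{b\bmod p^R}\delta_b*\Delta_b^*\omega
\qquad\text{on }Z_R.
\end{equation}

Let $m$ be critical, put $\eta=\chi\chi_\cyc^{m-1}$, and choose $R\geq1$
with $\cc\mid p^R$. For $y\in F_p^\times$ and $\ell\in V_\kappa$ we have
\begin{equation}\label{torus}
(\diag(y,1)\ell)(x^l)=y^{(m-1)t}\,\ell(x^l).
\end{equation}
Hence $\ell\mapsto\eta(y)\ell(x^l)$ is a morphism from $\Delta^*V_\kappa$ to
the constant sheaf $\C$ on $Z_R$. The \emph{special value} of
$\omega\in H^d_\cpt(Y_r,V_\kappa)\otimes\C$ is
\[L_R(\omega,\eta)=\frac1{\deg(Z_R/Z_0)}\sum_{b\in(\rr_p/p^R)^\times}
\chi(b)\int_{Z_R}\eta(y)\,(\delta_b*\Delta_b^*\omega)(x^l),\]
where $b\in\rr_p^\times$ is viewed as an idele. Multiplication by
$(-1)_\sigma$ preserves the orientation of $Z_R$, and $\Delta_b$ carries it
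to $\tau_\sigma$. Therefore
\begin{equation}\label{sign}
L_R(\tau_\sigma\omega,\eta)=\eta((-1)_\sigma)\,L_R(\omega,\eta).
\end{equation}

\subsection{The interpolation formula for classical symbols}

\begin{proposition}\label{birch}
If $\eta$ has sign $\sgn$, then
\[\kappa\theta(U)^{-R}L_R(\omega(f)^\sgn,\eta)=
\prod_{\pp\mid p}\left(1-\frac{\chi(\pp)\N(\pp)^{m-1}}{a(\pp)}\right)
\frac{\Lambda(f,\chi,m)}{a(\cc)}.\]
\end{proposition}

\begin{proof}
By \eqref{sign} we may replace $\omega(f)^\sgn$ by $\omega(f)$. Every idele
class has a representative with $y_\infty\gg0$. Use the measure $d^\times y$
which is $dy_\sigma/y_\sigma$ at $\sigma$ and gives each $\rr_\qq^\times$
volume one. We have $\delta_b*\ell=p^{-R|v|}\delta_b\ell$ and
$\kappa\theta(U)=p^{-|v|}a(p\rr)$. By \eqref{torus} and the definition of
$\omega(f)$, the left side is therefore
\[a(p\rr)^{-R}\sum_b\chi(b)
\int_{F^\times_+\bk(\R_+^I\times\widehat F^\times)}
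\chi(y_f)\,|y_f|^{m-1}(iy_\infty)^{mt-v}f(\Delta_b(y))\,d^\times y,\]
where $F_+^\times$ is the group of totally positive elements.

Insert the power $|y|^{s-m}$ of the idele norm. As $f$ is rapidly
decreasing, we obtain an entire function of $s$. For large $\mathrm{Re}(s)$,
the sum over $\xi$ in \eqref{fourier} unfolds the integral to
\begin{multline*}
p^{-Rd}\int_{\R_+^I}(iy)^{mt-v}y^{(s-m)t}\exp(-2\pi\,\Tr\,y)\,d^\times y\\
\times\int_{\widehat F^\times}\chi(y)\,|y|^s\,a(yp^R\dd)\,\psi(by_p)\,d^\times y.
\end{multline*}
At $s=m$ the archimedean integral equals $\Gamma_v(m)$. The substitution
$y\mapsto y/b$ shows that all $b$ contribute equally to the sum, and their
number is $p^{Rd}\prod_{\pp\mid p}(1-\N(\pp)^{-1})$. Separating the places
above $p$, we see that the left side is $\Gamma_v(m)$ times the value at
$s=m$ of
\begin{equation}\label{product}
\chi(\dd)\,\N(\dd)^s\,L^{(p)}(f,\overline\chi,s)\prod_{\pp\mid p}J_\pp(s).
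\end{equation}
Here $L^{(p)}$ omits the Euler factors above $p$, and, with $q=\N(\pp)$,
\[J_\pp(s)=(1-q^{-1})\sum_{h\geq-R}\big(a(\pp)q^{-s}\big)^h
\int_{\varpi_\pp^h\rr_\pp^\times}\chi(y)\psi(y)\,d^\times y.\]
Since $p$ is unramified, $\psi$ is trivial on $\rr_\pp$ but not on
$\varpi_\pp^{-1}\rr_\pp$. If $c=\mathrm{val}_\pp(\cc)\geq1$, the last
integral vanishes unless $h=-c$, and
\[J_\pp(s)=a(\pp)^{-c}q^{c(s-1)}\mathfrak g_\pp.\]
If $\pp\nmid\cc$, the integral is $\overline\chi(\pp)^h$ for $h\geq0$, it is
$-\chi(\pp)/(q-1)$ for $h=-1$, and it vanishes for $h\leq-2$. Summing gives
\[J_\pp(s)=\frac{1-\chi(\pp)q^{s-1}/a(\pp)}{1-\overline\chi(\pp)a(\pp)q^{-s}}.\]
These denominators restore the missing Euler factors of
$L(f,\overline\chi,s)$. Substitute in \eqref{product}, set $s=m$, and
compare with \eqref{Lambda}.
\end{proof}

\subsection{The $p$-adic $L$-function of a $\Lambda$-adic symbol}\label{padic}

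A local section of $\Delta^*\D$ on $Z_0$ is a family of measures $\mu_y$
with $\mu_{yu}=\diag(u,1)^{-1}*\mu_y$ for $u\in\widehat\rr^\times$. By
\eqref{action}, the element
\[\lambda(\mu_y)=\int_{\rr_p^\times}\bfv(x)^{-1}[yx]\,d\mu_y(x)
\in\cI[\![\cG]\!]\]
does not change when $y$ is replaced by $yu$. So $\lambda$ is a morphism
from $\Delta^*\D$ to a constant sheaf.

\begin{defi}
The \emph{$p$-adic $L$-function} of $\Phi\in\W$ is
\[L_p(\Phi)=\int_{Z_0}\lambda(\Delta^*\Phi)\in\cI[\![\cG]\!].\]
Its image under $\kappa$ and $\eta$ is written $L_p(\Phi,\kappa,\eta)$. We
extend $L_p$ to $\W[1/p]$ by linearity.
\end{defi}

\begin{lemma}\label{specialize}
Let $\kappa$, $\eta$ and $R$ be as in \S\ref{special}. For every
$\Phi\in\W$,
\[L_p(U^R\Phi,\kappa,\eta)=L_R(\rho_\kappa(\Phi),\eta).\]
\end{lemma}

\begin{proof}
Compute the left side on the covering $Z_R$, dividing by its degree, and
expand by \eqref{UR}. Under $\kappa$ and $\eta$, the integrand of $\lambda$
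becomes $\eta(y)\chi(x)x^l$. For any $\mu$, the measure $\delta_b*\mu$ is
supported on $b+p^R\rr_p$. If $b$ is not a unit, this set does not meet
$\rr_p^\times$. If $b$ is a unit, it lies in $\rr_p^\times$ and $\chi$ is
constant on it. In that case $\lambda(\delta_b*\mu)$ specializes to
$\eta(y)\chi(b)\,(\delta_b*\rho_\kappa(\mu))(x^l)$. These are the terms of
$L_R(\rho_\kappa(\Phi),\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
We have $\Phi=\theta(U)^{-R}U^R\Phi$. So Lemma \ref{specialize},
\eqref{period} and \eqref{Psi} give
\[L_p(\Phi,\kappa,\eta)=
\frac{\Omega(\Phi,\theta,\kappa)}{\Omega^\sgn(f_\kappa)}\,
\kappa\theta(U)^{-R}L_R(\omega(f_\kappa)^\sgn,\eta),\]
and \eqref{interp} follows from Proposition \ref{birch}. The argument for
\eqref{sign} also shows that
$L_p(\tau_\sigma\Phi)=[(-1)_\sigma]L_p(\Phi)$. Since
$\tau_\sigma\Phi=\sgn_\sigma\Phi$, the function $L_p(\Phi)$ vanishes at
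characters of any other sign.
\end{proof}

\subsection{The $p$-adic $L$-function of a single form}

Let $\kappa$ be primitive. In our normalization, the $p$-adic $L$-function
$L_p^\sgn(f_\kappa)$ is the bounded measure on $\cG$ which vanishes at
characters of sign different from $\sgn$, and whose values at the characters
$\chi\chi_\cyc^{m-1}$ of sign $\sgn$ are given by the right side of
\eqref{interp} without the factor $\Omega(\Phi,\theta,\kappa)$.

\begin{proof}[Proof of Corollary \ref{coro-intro}]
Such a measure exists, by Theorem \ref{main} with $\kappa_0=\kappa$. If
$n+2v=wt$, the integer $m=\lfloor w/2\rfloor+1$ is critical. As $\chi$
varies, the characters $\chi\chi_\cyc^{m-1}$ span a dense subspace of the
continuous functions on $\cG$, so a bounded measure is determined by its
values on them. By Theorem \ref{main}, the two sides of the corollary agree
on all these characters.
\end{proof}

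\begin{thebibliography}{BDJ}

\bibitem[AS]{AS} A. Ash and G. Stevens, \emph{$p$-adic deformations of
cohomology classes of subgroups of $\GL(n,\Z)$}, Collect. Math. 48 (1997),
1--30.

\bibitem[BL]{BL} B. Balasubramanyam and M. Longo, \emph{$\Lambda$-adic
modular symbols and several variable $p$-adic $L$-functions over totally
real fields}, arXiv:0712.4000.

\bibitem[BL2]{BL2} B. Balasubramanyam and M. Longo, \emph{$\Lambda$-adic
modular symbols over totally real fields}, Comment. Math. Helv. 86 (2011),
841--865.

\bibitem[BDJ]{BDJ} D. Barrera, M. Dimitrov and A. Jorza, \emph{$p$-adic
$L$-functions of Hilbert cusp forms and the trivial zero conjecture}, J.
Eur. Math. Soc. 24 (2022), 3439--3503.

\bibitem[BW]{BW} D. Barrera Salazar and C. Williams, \emph{Overconvergent
cohomology, $p$-adic $L$-functions and families for $\GL(2)$ over CM
fields}, arXiv:2108.09191.

\bibitem[BH]{BH} J. Bergdall and D. Hansen, \emph{On $p$-adic $L$-functions
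for Hilbert modular forms}, arXiv:1710.05324.

\bibitem[Bo]{Bo} A. Borel, \emph{Stable real cohomology of arithmetic groups
II}, in Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981,
21--55.

\bibitem[BS]{BS} A. Borel and J.-P. Serre, \emph{Corners and arithmetic
groups}, Comment. Math. Helv. 48 (1973), 436--491.

\bibitem[Ca]{Ca} W. Casselman, \emph{On some results of Atkin and Lehner},
Math. Ann. 201 (1973), 301--314.

\bibitem[Di]{Di} M. Dimitrov, \emph{Automorphic symbols, $p$-adic
$L$-functions and ordinary cohomology of Hilbert modular varieties}, Amer.
J. Math. 135 (2013), 1117--1155.

\bibitem[GS]{GS} R. Greenberg and G. Stevens, \emph{$p$-adic $L$-functions
and $p$-adic periods of modular forms}, Invent. Math. 111 (1993), 407--447.

\bibitem[Han]{Han} D. Hansen, \emph{Universal coefficients for
overconvergent cohomology and the geometry of eigenvarieties},
arXiv:1209.0710.

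\bibitem[Har]{Har} G. Harder, \emph{Eisenstein cohomology of arithmetic
groups. The case $\GL_2$}, Invent. Math. 89 (1987), 37--118.

\bibitem[H1]{H1} H. Hida, \emph{On $p$-adic Hecke algebras for $\GL_2$ over
totally real fields}, Ann. of Math. 128 (1988), 295--384.

\bibitem[H2]{H2} H. Hida, \emph{On nearly ordinary Hecke algebras for
$\GL(2)$ over totally real fields}, Adv. Stud. Pure Math. 17 (1989),
139--169.

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the
classification of automorphic forms II}, Amer. J. Math. 103 (1981),
777--815.

\bibitem[KT]{KT} C. Khare and J. Thorne, \emph{Potential automorphy and the
Leopoldt conjecture}, Amer. J. Math. 139 (2017), 1205--1273.

\bibitem[Ki]{Ki} K. Kitagawa, \emph{On standard $p$-adic $L$-functions of
families of elliptic cusp forms}, Contemp. Math. 165 (1994), 81--110.

\bibitem[LRZ]{LRZ} D. Loeffler, R. Rockwood and S. L. Zerbes,
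\emph{Spherical varieties and $p$-adic families of cohomology classes},
arXiv:2106.16082.

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Non-Archimedean integration and
Jacquet--Langlands $p$-adic $L$-functions}, Russian Math. Surveys 31 (1976),
5--57.

\bibitem[Oc]{Oc} T. Ochiai, \emph{Several variables $p$-adic $L$-functions
for Hida families of Hilbert modular forms}, Doc. Math. 17 (2012), 807--849.

\bibitem[Pa]{Pa} A. Panchishkin, \emph{Motives over totally real fields and
$p$-adic $L$-functions}, Ann. Inst. Fourier 44 (1994), 989--1023.

\bibitem[She]{She} A. Sheth, \emph{Control theorems for Hilbert modular
varieties}, arXiv:2403.04738.

\bibitem[Sh]{Sh} G. Shimura, \emph{The special values of the zeta functions
associated with Hilbert modular forms}, Duke Math. J. 45 (1978), 637--679.

\bibitem[Sp]{Sp} M. Spie\ss, \emph{On special zeros of $p$-adic
$L$-functions of Hilbert modular forms}, Invent. Math. 196 (2014), 69--138.

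\bibitem[Ur]{Ur} E. Urban, \emph{Eigenvarieties for reductive groups}, Ann.
of Math. 174 (2011), 1685--1784.

\end{thebibliography}

\end{document}
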